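\documentclass[11pt]{article}
\usepackage[letterpaper,margin=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rev}{\mathrm{rev}}

\title{A Short Proof that Truthful Auctions are Optimal for Moral Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An auction is $\alpha$-moral if no lie earns a bidder more than $\alpha$ times what it costs the other bidders. Dobzinski and Oren showed that for $0\le\alpha\le 1$, such auctions raise no more revenue than truthful ones when the values are drawn i.i.d.\ from a \emph{standard} distribution, such as the discrete uniform or exponential distribution. Their proof turns a moral mechanism into a truthful one by an inductive sequence of local price changes.

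We prove their theorem in under a page, directly from the definitions. The winner's profit is at least what the highest bidder could make by lowering his bid. Taking expectations in this inequality bounds the revenue by that of Myerson's auction.

By a separate argument, based on the polynomial method, we show that the conclusion holds for all independent distributions with finite support. They need not be identical or regular. This answers a question of Dobzinski and Oren.
\end{abstract}

\section{Introduction}

A truthful mechanism must leave no room for a profitable lie. Experiments suggest that this may be more than is needed: people pass up many profitable lies \cite{ANR}, and they lie less when the harm to others is large compared with their own gain \cite{Gneezy}. An auctioneer who faces such bidders has more mechanisms to choose from, and may hope that one of them earns more.

\subsection*{Moral Mechanisms}

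Dobzinski and Oren \cite{DO} made this question precise. They call a mechanism \emph{$\alpha$-moral} if the gain from any profitable lie is at most $\alpha$ times the resulting loss of the other players. For $\alpha=0$ this is truthfulness. For $\alpha>0$ the two facts on which Myerson's theory \cite{Myerson} rests are no longer available: the allocation need not be monotone, and it need not determine the payments. With correlated values, moral mechanisms can indeed earn more than truthful ones. The main theorem of \cite{DO} says that they cannot when $\alpha\le1$ and the values are drawn i.i.d.\ from a discrete distribution that is \emph{standard}, a condition somewhat stronger than regularity.

The only earlier proof that we know of is the original one \cite[Appendix C]{DO}. It first characterizes moral mechanisms by the prices that they present to the players. It then runs an induction over a lexicographic order on bid vectors, raising each price that is too low one step at a time. Each step splits into two cases, one of which requires lowering a second price simultaneously. Vectors below the monopolist price are treated separately.

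\subsection*{The Main Result}

We give a direct proof of the theorem, for any number of players (Section~\ref{sec-independent}). The idea is to bound the \emph{total} profit of the players. In a truthful mechanism each player earns at least what he could earn by lying. In a moral mechanism this can fail, but the players together still earn at least what any one of them could earn by lying (Section~\ref{sec-properties}). We apply this only to the player with the highest value, and only to bids below his value. When the values are spaced $\eps$ apart, taking expectations gives
\[
\text{revenue}\;\le\;\E\left[v_w-\eps\cdot\frac{1-F(\max_j v_j)}{f(v_w)}\right],
\]
where $w$ is the winner and instances with no sale contribute $0$. This is Myerson's formula, except that $F$ is evaluated at the highest value rather than at the winner's value. A distribution is standard precisely when the expression in brackets can never exceed the virtual value of the highest player, and the theorem follows. The proof uses no characterization of moral mechanisms and no induction, and it never modifies the mechanism.

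Writing revenue as welfare minus profit and then changing the order of summation is Myerson's method; see \cite{CE,Elkind} for discrete values. Choosing which incentive constraints to use according to the region of the type space is familiar from the duality framework of Cai, Devanur and Weinberg \cite{CDW}. The standardness condition is due to \cite{DO}, where it arises from the simultaneous change of two prices. What we add is that Myerson's method applies to moral mechanisms once the total profit is bounded through the highest player.

\subsection*{Beyond Standard Distributions}

Dobzinski and Oren ask whether moral mechanisms can earn more when the distributions are not identical or not regular. In Section~\ref{sec-general} we show that they cannot, for any independent distributions with finite support. This second proof is longer than the first, and the first does not depend on it. It combines Myerson's ironing with the polynomial argument that Balister, Bollob\'as, Lee and Narayanan \cite{BBLN} used to find the smallest percolating sets in line percolation.

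In a related direction, Berzack, Oshman and Talgam-Cohen \cite{BOT} show that Myerson-style auctions remain revenue-optimal when buyers face constraints such as no overbidding. Their constraints concern a buyer's own bid and outcome, whereas morality ties his incentives to the profits of the others.

\subsection*{Open Questions and Future Directions}

As in \cite{DO}, our mechanisms are deterministic and sell a single item, and both proofs use these assumptions. Can a randomized mechanism that is moral only in expectation earn more than Myerson's auction when the values are independent? What happens when several identical items are for sale?

\section{Model}\label{sec-model}

We use the model of \cite{DO}. There is one item and there are $n$ players, and player $i$ has a private value $v_i\ge0$. A mechanism $M$ maps each vector $b$ of non-negative bids to allocations $x_i(b)\in\{0,1\}$, with $\sum_i x_i(b)\le 1$, and to payments $p_i(b)$. All mechanisms are individually rational and make no positive transfers:
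\[
0\le p_i(b)\le b_i\cdot x_i(b).
\]
The profit of player $i$ is $\pi_i(b|v_i)=v_i\cdot x_i(b)-p_i(b)$. In particular, a player who bids his value has a non-negative profit. A mechanism is \emph{dominant-strategy}, or \emph{truthful}, if bidding $v_i$ maximizes this profit whatever the others bid.

\begin{definition}[Moral Mechanisms \cite{DO}]
A mechanism is \emph{$\alpha$-moral} if for every instance $v=(v_1,\ldots,v_n)$, player $i$ and bid vector $b=(z,v_{-i})$ with $\pi_i(b|v_i)>\pi_i(v|v_i)$,
\[
\pi_i(b|v_i)-\pi_i(v|v_i)\le\alpha\cdot\sum_{j\ne i}\big(\pi_j(v|v_j)-\pi_j(b|v_j)\big).
\]
\end{definition}

Let $U(v)=\sum_j\pi_j(v|v_j)$ be the total profit under truthful bidding. The expected revenue of $M$ is then
\[
\rev(M)=\E\Big[\sum_i v_i\cdot x_i(v)\Big]-\E[U(v)].
\]
We write $\max(v)$ for the largest entry of $v$, $\delta(\cdot)$ for the indicator of a condition, and $y^+$ for $\max(y,0)$.

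\section{A Property of $\alpha$-Moral Mechanisms}\label{sec-properties}

Morality enters our proofs only through the following observation.

\begin{observation}\label{obs-total}
Let $M$ be $\alpha$-moral with $0\le\alpha\le1$. For every instance $v$, player $i$ and bid $z$, we have $U(v)\ge\pi_i(z,v_{-i}|v_i)$. In particular, if player $i$ wins in $(z,v_{-i})$, then $U(v)\ge v_i-z$.
\end{observation}
\begin{proof}
The other players bid their values in both $v$ and $(z,v_{-i})$, so their profits are non-negative in both. Hence they lose at most $\sum_{j\ne i}\pi_j(v|v_j)$ when player $i$ bids $z$. The gain of player $i$ is at most this non-negative sum: by morality if the gain is positive, and trivially otherwise. Adding $\pi_i(v|v_i)$ gives the first statement. The second follows because a winner who bids $z$ pays at most $z$.
\end{proof}

\section{Revenue Maximization with Independent Distributions}\label{sec-independent}

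Let $\mathcal F$ be a distribution whose support $V$ is a finite arithmetic progression of non-negative numbers with step $\eps>0$. This includes the support $\{0,\eps,\ldots,1\}$ used in \cite{DO}. Let $f(s)$ be the probability of the value $s$, and let $F(s)$ be the probability of a value at most $s$. The \emph{virtual value} \cite{CE} of $s\in V$ is
\[
\varphi(s)=s-\eps\cdot\frac{1-F(s)}{f(s)}.
\]

\begin{definition}[Standard Distributions \cite{DO}]
$\mathcal F$ is \emph{standard} if for all $z\le s$ in $V$,
\begin{equation}\label{eq-standard}
z-\eps\cdot\frac{1-F(s)}{f(z)}\le\varphi(s).
\end{equation}
\end{definition}

For $z=s$ this is an identity. The left-hand side is at least $\varphi(z)$, so $\varphi$ is non-decreasing when $\mathcal F$ is standard. We now prove the main theorem of Dobzinski and Oren \cite[Theorem 4.4]{DO}.

\begin{theorem}\label{thm-standard}
Let the values of $n$ players be drawn i.i.d.\ from a standard distribution, and let $M$ be an $\alpha$-moral mechanism with $0\le\alpha\le1$. There is a dominant-strategy mechanism $M'$ such that
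\[
\rev(M)\le\E\big[\varphi(\max(v))^+\big]=\rev(M').
\]
\end{theorem}
\begin{proof}
\textbf{The upper bound.} For $v\in V^n$, let
\[
L(v)=\sum_i\sum_{z\in V}x_i(z,v_{-i})\cdot\delta\big(v_i>\max(z,v_{-i})\big).
\]
If a single player $i$ has the highest value, then $L(v)$ counts the bids in $V$ below $v_i$ with which he would win. Otherwise $L(v)=0$. When $L(v)>0$, the lowest of these bids is at most $v_i-\eps\cdot L(v)$. Thus Observation~\ref{obs-total} gives
\begin{equation}\label{eq-count}
U(v)\ge\eps\cdot L(v),
\end{equation}
which also holds when $L(v)=0$. Now fix $i$ and $v_{-i}$. The expectation over $v_i$ of the $i$'th term of $L(v)$ is
\[
\sum_{z\in V}x_i(z,v_{-i})\cdot\big(1-F(\max(z,v_{-i}))\big)
=\E_{v_i}\left[x_i(v)\cdot\frac{1-F(\max(v))}{f(v_i)}\right].
\]
Summing over $i$ and averaging over the other values, we obtain
\begin{equation}\label{eq-chain}
\rev(M)\;\le\;\E\left[\sum_i x_i(v)\left(v_i-\eps\cdot\frac{1-F(\max(v))}{f(v_i)}\right)\right]\;\le\;\E\big[\varphi(\max(v))^+\big].
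\end{equation}
The first inequality comes from \eqref{eq-count}. The second uses \eqref{eq-standard} with $z=v_i$ and $s=\max(v)$, and the fact that there is at most one winner.

\medskip\noindent\textbf{A truthful mechanism that attains it.} Let $r$ be the least value in $V$ with $\varphi(r)\ge0$; it exists since $\varphi(\max V)=\max V$. The mechanism $M'$ discards the bids below $r$, rounds the others down to $V$, and gives the item to the highest remaining bidder, if any, breaking ties by index. Given the other bids, the winning bids of a player, if he has any, form an interval $[c,\infty)$ with $c\in V$. He pays $c$ when he wins, so $M'$ is dominant-strategy.

For $M'$, inequality \eqref{eq-count} is an equality on $V^n$. If there is no sale, both sides are $0$. If the winner is tied for the highest value, he pays his value and again both sides are $0$. Otherwise the lower winning bids in $V$ of the winner $i$ are $c,c+\eps,\ldots,v_i-\eps$, so $U(v)=v_i-c=\eps\cdot L(v)$. Hence the first inequality in \eqref{eq-chain} is tight. So is the second, because $M'$ sells exactly when $\varphi(\max(v))\ge0$, and always to a player with the highest value.
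\end{proof}

\section{Non-Standard Distributions: Truthfulness is Still Optimal}\label{sec-general}

The proof of Theorem~\ref{thm-standard} is complete. We now use a different argument to remove the assumptions that the distributions are identical and standard.

\begin{theorem}\label{thm-general}
Let the values $v_1,\ldots,v_n$ be independent, with arbitrary finite supports $V_1,\ldots,V_n$, and let $M$ be an $\alpha$-moral mechanism with $0\le\alpha\le1$. There is a dominant-strategy mechanism $M'$ with $\rev(M')\ge\rev(M)$.
\end{theorem}

Here we do need the description of moral mechanisms by prices. It is due to \cite{DO}, and we include its proof.

\begin{claim}\label{clm-prices}
Given $v_{-i}$, player $i$ pays the same price $p_{-i}(v_{-i})$ in $M$ for all of his winning bids. Set $p_{-i}(v_{-i})=\infty$ if he has none. Whenever the item is sold, the winner maximizes $v_j-p_{-j}(v_{-j})$ over all players $j$.
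\end{claim}
\begin{proof}
Suppose that $i$ wins in $v$, so that $U(v)=v_i-p_i(v)$. If he also wins in $(z,v_{-i})$, Observation~\ref{obs-total} gives $p_i(v)\le p_i(z,v_{-i})$, and equality follows by symmetry. The same observation gives $U(v)\ge v_j-p_{-j}(v_{-j})$ for every $j$.
\end{proof}

Define the \emph{rank} of player $i$ in the instance $v$ to be the triple
\[
\Big(p_{-i}(v_{-i})+\sum_{j\ne i}v_j,\;\;-p_{-i}(v_{-i}),\;\;i\Big),
\]
and compare ranks lexicographically. A player's rank does not depend on his own value, and different players never have equal ranks. We say that $i$ \emph{leads} in $v$ if he has the smallest rank and $v_i\ge p_{-i}(v_{-i})$. Every instance has at most one leader. Let $q_i=q_i(v_{-i})$ be the probability over $v_i$ that $i$ leads.

The first entry of the rank equals $\sum_j v_j-(v_i-p_{-i}(v_{-i}))$. So by Claim~\ref{clm-prices}, when the item is sold the winner minimizes this entry. The player $i$ with the smallest rank then has $v_i-p_{-i}(v_{-i})=U(v)\ge0$, so he leads. By the second entry, his price is at least the winner's. Therefore, with the convention $\infty\cdot0=0$,
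\begin{equation}\label{eq-leader}
\rev(M)\le\sum_i\E\big[p_{-i}(v_{-i})\cdot q_i\big].
\end{equation}
The main step is the following lemma.

\begin{lemma}\label{lem-lines}
For all $t_1,\ldots,t_n\in[0,1]$,
\[
\sum_i\E[\min(q_i,t_i)]\le1-\prod_i(1-t_i).
\]
\end{lemma}

We first derive the theorem from the lemma, and then prove the lemma.

\subsection{Proof of Theorem~\ref{thm-general}}

We begin with Myerson's ironing for finite supports \cite{Myerson,Elkind}. For $z\in V_i$, let $Q_i(z)=\Pr[v_i\ge z]$. Consider the origin together with the points $(Q_i(z),z\cdot Q_i(z))$. Let $R_i$ be the function on $[0,1]$ that follows the upper concave hull of these points up to its maximum and is constant afterwards. It is concave, non-decreasing and piecewise linear, with $R_i(0)=0$. It lies on or above all the points, and its corners are among them.

Let $\bar\varphi_i(z)$ be the slope of $R_i$ on the interval $(\Pr[v_i>z],\,Q_i(z))$. Then $\bar\varphi_i$ is non-negative and non-decreasing. For $\lambda\ge0$, let $t_i(\lambda)=\Pr[\bar\varphi_i(v_i)>\lambda]$. Apart from finitely many points, the slope of $R_i$ exceeds $\lambda$ exactly on $(0,t_i(\lambda))$. Hence
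\begin{equation}\label{eq-layers}
R_i(q)=\int_0^q R_i'(s)\,ds=\int_0^\infty\min(q,t_i(\lambda))\,d\lambda.
\end{equation}

\paragraph{The upper bound.} We claim that $p_{-i}(v_{-i})\cdot q_i\le R_i(q_i)$. This is clear if $q_i=0$. Otherwise, let $z$ be the least value in $V_i$ with which $i$ leads. Then $z\ge p_{-i}(v_{-i})$ and $Q_i(z)\ge q_i$, so by concavity
\[
R_i(q_i)\ge\frac{q_i}{Q_i(z)}\cdot R_i(Q_i(z))\ge z\cdot q_i\ge p_{-i}(v_{-i})\cdot q_i.
\]
Combining this with \eqref{eq-leader}, \eqref{eq-layers} and Lemma~\ref{lem-lines}, we get
\[
\rev(M)\le\int_0^\infty\sum_i\E[\min(q_i,t_i(\lambda))]\,d\lambda
\le\int_0^\infty\Big(1-\prod_i(1-t_i(\lambda))\Big)d\lambda
=\E\big[\max_i\bar\varphi_i(v_i)\big].
\]
The last equality holds because, by independence, the integrand is $\Pr[\max_i\bar\varphi_i(v_i)>\lambda]$.

\paragraph{A truthful mechanism that attains it.} The \emph{score} of a bid of player $i$ is obtained by rounding it down to $V_i$ and applying $\bar\varphi_i$. Bids below $\min V_i$ score $0$. The mechanism $M'$ gives the item to the player with the highest positive score, if any, breaking ties by index. Given $v_{-i}$, the winning bids of $i$, if he has any, form an interval $[c,\infty)$ with $c\in V_i$. He pays $c$ when he wins, so $M'$ is dominant-strategy.

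The score of $c$ is positive and strictly larger than that of any lower value in $V_i$. Thus either $R_i$ has a corner at $Q_i(c)$, or $Q_i(c)=1$ and $R_i$ is strictly increasing. In both cases $R_i(Q_i(c))=c\cdot Q_i(c)$. The expected payment of $i$ given $v_{-i}$ is therefore
\[
c\cdot Q_i(c)=R_i(Q_i(c))=\E_{v_i}\big[\bar\varphi_i(v_i)\cdot\delta(v_i\ge c)\big].
\]
So $\rev(M')$ is the expected score of the winner, which is $\E[\max_i\bar\varphi_i(v_i)]$. \qed

\subsection{Proof of Lemma~\ref{lem-lines}}

We reduce the lemma to a count of points in a grid, and bound the count by adapting the polynomial argument of \cite[Theorem 2.3]{BBLN}.

The leader of an instance does not depend on the probabilities of the values. Hence, with $M$ and the supports fixed, both sides of the inequality are continuous in these probabilities and in the $t_i$'s. We may therefore assume that all of them are multiples of $1/m$ for some integer $m$. Write $v_i$ as a function of a uniformly random $k_i\in[m]=\{1,\ldots,m\}$, so that every point of the grid $[m]^n$ specifies an instance. An \emph{$i$-line} is a set of $m$ grid points that differ only in coordinate $i$. On an $i$-line, both $q_i$ and the rank of player $i$ are constant, and $i$ leads at exactly $m q_i$ points.

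For every $i$ and every $i$-line, mark $m\cdot\min(q_i,t_i)$ of the points of the line at which $i$ leads. A point can be marked only by the line in the direction of its leader, so the number of marked points is $m^n\sum_i\E[\min(q_i,t_i)]$. Let $d_i=m(1-t_i)$. We must show that at least $\prod_i d_i$ points are unmarked.

Suppose not. The real polynomials whose degree in $k_i$ is less than $d_i$ for every $i$ form a space of dimension $\prod_i d_i$. Hence some nonzero polynomial $P$ in this space vanishes at all unmarked points. Its degree in each variable is less than $m$, so $P$ does not vanish on the whole grid. Every grid point at which $P\ne0$ is marked, and so has a leader. Among these points choose one whose leader has the smallest rank. Let $i$ be this leader, $\rho$ his rank, and $\ell$ the $i$-line through the point.

The restriction of $P$ to $\ell$ is a nonzero polynomial of degree less than $d_i$. So $P\neq0$ at more than $m-d_i=mt_i$ points of $\ell$. At each of them, the leader's rank is at most $\rho$ because player $i$ has rank $\rho$, and at least $\rho$ by minimality. Thus the leader is $i$, and the point was marked by $\ell$. But $\ell$ marks at most $mt_i$ points, a contradiction. \qed

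\begin{thebibliography}{9}

\bibitem{ANR}
J.~Abeler, D.~Nosenzo and C.~Raymond.
\newblock Preferences for truth-telling.
\newblock \emph{Econometrica}, 87(4):1115--1153, 2019.

\bibitem{BBLN}
P.~Balister, B.~Bollob\'as, J.~Lee and B.~Narayanan.
\newblock Line percolation.
\newblock arXiv:1403.6851, 2014.

\bibitem{BOT}
B.~Berzack, R.~Oshman and I.~Talgam-Cohen.
\newblock Optimal auction design for constrained buyers.
\newblock arXiv:2606.30776, 2026.

\bibitem{CDW}
Y.~Cai, N.~R. Devanur and S.~M. Weinberg.
\newblock A duality-based unified approach to Bayesian mechanism design.
\newblock In \emph{STOC}, 2016. arXiv:1812.01577.

\bibitem{CE}
K.-S. Chung and J.~C. Ely.
\newblock Foundations of dominant-strategy mechanisms.
\newblock \emph{Review of Economic Studies}, 74(2):447--476, 2007.

\bibitem{DO}
S.~Dobzinski and S.~Oren.
\newblock Mechanism design with moral bidders.
\newblock In \emph{ITCS}, LIPIcs 215, pages 55:1--55:17, 2022. Numbering refers to the full version, arXiv:2111.10674.

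\bibitem{Elkind}
E.~Elkind.
\newblock Designing and learning optimal finite support auctions.
\newblock In \emph{SODA}, 2007.

\bibitem{Gneezy}
U.~Gneezy.
\newblock Deception: The role of consequences.
\newblock \emph{American Economic Review}, 95(1):384--394, 2005.

\bibitem{Myerson}
R.~B. Myerson.
\newblock Optimal auction design.
\newblock \emph{Mathematics of Operations Research}, 6(1):58--73, 1981.

\end{thebibliography}

\end{document}
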